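# The irreducible characters of Sylow p-subgroups of E₇(q), E₈(q) and other Chevalley groups at small good primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U$ be a Sylow $p$-subgroup of a Chevalley group in characteristic $p$ with Coxeter number $h$. For odd good $p\ge h/6$ we parametrize $\operatorname{Irr}(U)$ and construct each character by inducing a linear character of an explicit subgroup. This covers all exceptional types, including $E_7$ and $E_8$, at all good primes. For good $p\ge h/3+1$, apart from two cases, we also determine all character values. The classical orbit method requires $p\ge h$.

## 1. Introduction

Let $q$ be a power of $p$, and let $G$ be a split simple algebraic group over $\mathbb F_q$ with Coxeter number $h$. Let $U$ be the Sylow $p$-subgroup of $G(\mathbb F_q)$ generated by the positive root subgroups, and let $\mathfrak u$ be the corresponding Lie algebra. The *good* primes are all $p$ in type $A$, $p\ge3$ in types $B,C,D$, $p\ge5$ in types $G_2,F_4,E_6,E_7$, and $p\ge7$ in type $E_8$.

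### Previous results

* Le, Magaard and Paolini [LMP1] parametrized $\operatorname{Irr}(U)$ in types $D_6$ and $E_6$ for all $p$. They obtain each character by inducing a linear character of a determined subgroup. Their computer-assisted method leaves 3401 nonabelian "cores" to be analysed in type $E_7$, and several million in type $E_8$. Type $F_4$ is treated in [GLMP, LMP3], and type $A_n$ with $n\le12$ in [Ev].
* For $p\ge h$, Kazhdan's version of Kirillov's orbit method [Ka] describes $\operatorname{Irr}(U)$ by coadjoint orbits. Sangroniz [Sa] extended its character formula to $\mathrm{UT}_n(q)$ with $n<2p$. Marberg [Ma] showed that the formula fails for $n>6p$ and conjectured that it holds for $n\le6p$.
* Goodwin, Mosch and Röhrle [GMR] parametrized the coadjoint orbits for good $p$, and counted them in rank at most 8, except in type $E_8$. For $p\ge h$ they deduced the number of characters of each degree.

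For every good $p$, the number of coadjoint orbits equals $|\operatorname{Irr}(U)|$ (see [GMR]). This does not give the characters or their degrees. For algebra groups the two numbers also agree, yet the orbits can predict the wrong degrees [JZ]. To my knowledge, $\operatorname{Irr}(U)$ has not been parametrized in type $E_7$ or $E_8$ for any $p<h$.

### The construction

From now on $p$ is odd and good. Fix a nontrivial character $\psi$ of $(\mathbb F_q,+)$. For $f\in\mathfrak u^*$ put $B_f(X,Y)=f([X,Y])$.

**Labels.** List the positive root vectors $e_1,e_2,\dots$ in order of nonincreasing height. Let $J(f)$ be the set of $i$ such that the functional $B_f(\cdot,e_i)$ on $\mathfrak u$ is not a linear combination of the $B_f(\cdot,e_a)$ with $a<i$. Thus $|J(f)|=\operatorname{rank}B_f$. Put
$$\Lambda=\{f\in\mathfrak u^*: f(e_i)=0\text{ for all }i\in J(f)\}.$$
These are minimal representatives in the sense of [GMR].

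**A logarithm.** Without changing $U$ or $\mathfrak u$, we may take $G$ to be $\mathrm{GL}_n$, $\mathrm{Sp}_{2n}$, $\mathrm{SO}_n$ or a simply connected exceptional group. Let $\rho$ be the natural representation in the classical cases and the adjoint representation otherwise. Its trace form $\kappa$ on $\mathfrak g=\operatorname{Lie}G$ is nondegenerate [SS, I.5.3]. So there is an orthogonal projection $\operatorname{pr}$ from matrices onto $\mathfrak g$. Put
$$\ell(x)=\operatorname{pr}\sum_{i=1}^{p-1}\frac{(-1)^{i-1}}{i}(\rho(x)-1)^i.\tag{1}$$
This is a variant of the map of Bardsley and Richardson [BR]. By Lemma 1 it restricts to a bijection $U\to\mathfrak u$, whose inverse we write $\ell^{-1}$.

**Subgroups.** Let $\mathfrak u_j$ be spanned by the root vectors of height at least $j$, and let $U_j$ be the corresponding subgroup. Put
$$\mathfrak s_j=\{X\in\mathfrak u_j:B_f(X,\mathfrak u_{j+1})=0\}.$$
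The form $B_f$ descends to the image $V_j$ of $\mathfrak s_j$ in $\mathfrak u_j/\mathfrak u_{j+1}$.

For each subspace of $\mathfrak u_j/\mathfrak u_{j+1}$ and each alternating form on it, fix a maximal isotropic subspace once and for all. Let $\mathfrak l_j\subseteq\mathfrak s_j$ be the preimage of the one fixed for $(V_j,B_f)$, and put $L_j=\ell^{-1}(\mathfrak l_j)$. Define
$$P_f=L_1L_2\cdots L_{h-1},\qquad
\theta'_f(x_2\cdots x_{h-1})=\psi\Big(\sum_{j\ge2}f(\ell(x_j))\Big)\quad(x_j\in L_j).$$
Both depend only on $f|_{\mathfrak u_2}$.

For each value of $f|_{\mathfrak u_2}$, choose an extension of $\theta'_f$ to a linear character of $P_f$. Let $\theta_f$ be its product with $\psi\circ\lambda_f\circ\ell$, where $\lambda_f\in\mathfrak u^*$ vanishes on $\mathfrak u_2$ and agrees with $f$ on the simple root vectors.

### New results

**Theorem A.** *Let $p$ be odd and good, and let $h\le6p$. Then $P_f$ is a subgroup of $U$, and $\theta'_f$ is well defined and extends to a linear character of $P_f$. The map*
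$$\Lambda\to\operatorname{Irr}(U),\qquad f\mapsto\chi_f=\operatorname{Ind}_{P_f}^U\theta_f$$
*is a bijection. The set $\Lambda$ meets each coadjoint orbit exactly once, and*
$$\chi_f(1)=|U\cdot f|^{1/2}=q^{|J(f)|/2}.$$
*In particular, the number of irreducible characters of degree $q^d$ is*
$$q^{-2d}\,\#\{f\in\mathfrak u^*:\operatorname{rank}B_f=2d\}.$$

The hypothesis holds for **every exceptional type and every good prime**. The new exceptional cases are $E_7$ with $5\le p\le17$ and $E_8$ with $7\le p\le29$. The hypothesis also holds for every odd prime in types $A_n$ ($n\le17$), $B_n$ and $C_n$ ($n\le9$), and $D_n$ ($n\le10$). For given $p$ it covers $D_n$ up to $n=3p+1$.

Consequently, the orbit counts of [GMR] give the number of characters of each degree for every odd good prime, in all types of rank at most 8 other than $E_8$. This explains the agreement with [GMR] observed for $D_6$ and $E_6$ in [LMP1, §5].

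**Theorem B.** *Let $p$ be odd and good, and let $h\le3(p-1)$. Exclude $F_4$ with $p=5$ and $E_8$ with $p=11$. Then the irreducible characters of $U$ are exactly the functions*
$$K_{\mathcal O}(x)=|\mathcal O|^{-1/2}\sum_{f\in\mathcal O}\psi(f(\ell(x))),$$
*where $\mathcal O$ runs over the coadjoint orbits.*

This gives all character values for $D_6$, $D_7$ and $E_6$ with $p\ge5$, for $E_7$ with $p\ge7$, and for $E_8$ with $p\ge13$. The proof also establishes Marberg's conjecture for $n\le3p-3$.

Bad primes are not treated here. For bad $p$ there are characters of degree $q^n/p$ [LMP2], so the conclusion of Theorem A fails when $q>p$. The range of primes in Theorem A is therefore best possible in the exceptional types. I do not evaluate $|\Lambda|$ in type $E_8$. The proofs use no computer calculation.

**Method.** The Campbell–Hausdorff formula breaks down in degree $p$. However, in the coordinates given by $\ell$, the higher terms of the group law are still $G$-equivariant. We show that, on stabilizers, these terms are killed by $f\circ\operatorname{ad}H$ for every $H$ in the Borel subalgebra. We also show that $f$ agrees with such a functional on $\mathfrak u_{2p}$. This removes all terms that could obstruct the orbit method.

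## 2. Truncated logarithms

In §§2–4 we work over $k=\overline{\mathbb F}_p$, so $U,\mathfrak u,\mathfrak s_j,\dots$ denote algebraic groups and $k$-vector spaces.

Let $T$ be the split maximal torus, $\mathfrak t$ its Lie algebra and $\Phi$ the root system. For $i\in\mathbb Z$, let $\mathfrak g_{\ge i}$ be the sum of the weight spaces of height at least $i$. Then $\mathfrak b=\mathfrak g_{\ge0}$ is the Borel subalgebra and $\mathfrak u_h=0$. With respect to $\kappa$ we have $\mathfrak g_{\ge i}^{\perp}=\mathfrak g_{\ge1-i}$.

Comparing the weights of monomials in the root coordinates gives the following principle.

**(W)** A $T$-equivariant polynomial map from $\mathfrak u_j$ or $\mathfrak u_j\times\mathfrak u_j$ to $\mathfrak g$, homogeneous of degree $d$, takes values in $\mathfrak g_{\ge dj}$. If the target is $\operatorname{End}\mathfrak g$, its values map each $\mathfrak g_{\ge i}$ into $\mathfrak g_{\ge i+dj}$. The same holds for maps on $U_j$, in the coordinates $x=\prod x_\alpha(t_\alpha)$.

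Let $A=k\oplus A_+$ be a commutative local $k$-algebra with $A_+^p=0$, and let $x\in G(A)$ reduce to $1$. For each rational $G$-module $W$, consider the operator $\sum_{i=1}^{p-1}(-1)^{i-1}(x-1)^i/i$ on $W\otimes A$.

These operators are natural in $W$. They satisfy the Leibniz rule on tensor products, because $\log((1+a)(1+b))=\log(1+a)+\log(1+b)$ holds over $\mathbb Z_{(p)}$ modulo terms of degree at least $p$. On $W=k[G]$ we therefore get an invariant derivation, that is, an element $\log x\in\mathfrak g\otimes A_+$. It acts on every $W$ by the operator above, and $x$ acts as its truncated exponential. The Campbell–Hausdorff formula holds for these logarithms, since its terms of degree less than $p$ are Lie polynomials over $\mathbb Z_{(p)}$.

Call a $G$-equivariant $\mathbb F_q$-morphism $\ell:G\to\mathfrak g$ a *truncated logarithm* if $\ell(x)=\log x$ for all such $A$ and $x$. The map (1) is one, and all our proofs apply to any truncated logarithm. For $\mathrm{GL}_n$ we may use a sufficiently long truncation of the series inverse to $\sum_{i<p}X^i/i!$. The $K_{\mathcal O}$ are then the functions in Marberg's conjecture.

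For $x,y\in U$ we write $X=\ell(x)$, $Y=\ell(y)$ and $(x,y)=xyx^{-1}y^{-1}$.

**Lemma 1.**

(a) *The map $\ell$ restricts to an $\mathbb F_q$-isomorphism of varieties $U\to\mathfrak u$, and $\ell(U_j)=\mathfrak u_j$.*

(b) *There are $G$-equivariant polynomial maps $\mu_d,c_d:\mathfrak g\times\mathfrak g\to\mathfrak g$, homogeneous of degree $d$, such that*
$$\ell(xy)=\sum_{d\ge1}\mu_d(X,Y),\qquad \ell((x,y))=\sum_{d\ge2}c_d(X,Y)\qquad(x,y\in U).$$
*For $d<p$, the map $\mu_d$ is the Campbell–Hausdorff term of degree $d$.*

(c) *If $x\in U$ and $y\in U_j$, then $\ell(xy)\equiv X+Y\pmod{\mathfrak u_{j+1}}$.*

*Proof.* We have $\ell(1)=0$ and $d\ell_1=\mathrm{id}$. By $T$-equivariance,
$$\ell\Big(\prod x_\alpha(t_\alpha)\Big)=\sum_{\alpha>0}(t_\alpha+Q_\alpha)e_\alpha,$$
where $Q_\alpha$ is a polynomial without constant term in the coordinates of smaller height. This gives (a).

The map $\ell$ identifies the formal completions of $G$ at $1$ and of $\mathfrak g$ at $0$, equivariantly. Transport the product and the commutator to $\mathfrak g$, and let $\mu_d,c_d$ be their homogeneous components. These are equivariant because $G$ acts linearly on $\mathfrak g$. On $\mathfrak u\times\mathfrak u$ the two series are the Taylor series of the polynomial maps in (b). Taking for $A$ the quotient of $k[\mathfrak g\times\mathfrak g]$ by all terms of degree at least $p$ identifies $\mu_d$ for $d<p$.

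Finally, for $d\ge2$ every monomial of $\mu_d$ involves both $X$ and $Y$. Comparing weights gives (c). ∎

For $x\in U$, define $E_x\in\operatorname{End}\mathfrak g$ by $\ell((1+\varepsilon W)x)=\ell(x)+\varepsilon E_xW$, where $\varepsilon^2=0$. We have $E_1=1$. By (W), $E_x-1$ maps each $\mathfrak g_{\ge i}$ into $\mathfrak g_{\ge i+1}$. Differentiating the equivariance of $\ell$ gives
$$[W,X]=E_x(W-\operatorname{Ad}(x)W)\qquad(W\in\mathfrak g).\tag{2}$$

**Lemma 2.** *Let $\mathfrak a$ be a subspace with $\mathfrak u_{j+1}\subseteq\mathfrak a\subseteq\mathfrak u_j$, where $j\ge1$. Let $f\in\mathfrak u^*$ and $x\in U$. Then $x$ fixes $f|_{\mathfrak a}$ if and only if $B_f(X,\mathfrak a)=0$. In that case $xf=f-B_f(X,\cdot)$ on $\mathfrak u_j$.*

*Proof.* Write $f=\kappa(F,\cdot)$ with $F\in\mathfrak g$. Then $F-\operatorname{Ad}(x)F$ represents $f-xf$, and $[F,X]$ represents $B_f(X,\cdot)$. Since $\mathfrak a^\perp\subseteq\mathfrak g_{\ge-j}$, we have
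$$(E_x-1)\mathfrak a^\perp\subseteq\mathfrak g_{\ge1-j}=\mathfrak u_j^\perp\subseteq\mathfrak a^\perp .$$
So the invertible map $E_x$ preserves $\mathfrak a^\perp$ and acts trivially on $\mathfrak a^\perp/\mathfrak u_j^\perp$. Now apply (2) with $W=F$. ∎

## 3. A vanishing lemma

Given a set $\Sigma$ of simple roots, let $\deg\beta$ be the sum of the coefficients of the members of $\Sigma$ in $\beta$. Consider the following condition on $\Phi$.

**$(*_m)$** There is a set $\Sigma$ such that every root has degree at most 2, and every root of height at least $m$ has positive degree.

**Lemma 3.** *Condition $(*_{2p})$ holds under the hypotheses of Theorem A. Condition $(*_p)$ holds under those of Theorem B.*

*Proof.* We first show that $(*_m)$ holds in the classical types whenever $h\le3m$. For $\mathrm{GL}_n$, use the parabolic subgroup given by at most three diagonal blocks, each of size at most $m$.

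In types $B_n,C_n,D_n$, use the stabilizer of a totally isotropic subspace of dimension $\min(m,n)$. All degrees are then at most 2. Roots of the general linear factor of the Levi subgroup have height at most $m-1$. The other factor has roots only if $n>m$, and their height is at most $h-2m-1\le m-1$.

In the exceptional types we use one simple root with coefficient 2 in the highest root. In Bourbaki's numbering:

| Type | $\Sigma$ | Roots of degree 0 | $(*_m)$ holds for |
|---|---|---|---|
| $G_2$ | $\alpha_2$ | $A_1$ | $m\ge2$ |
| $F_4$ | $\alpha_1$ | $C_3$ | $m\ge6$ |
| $E_6$ | $\alpha_3$ | $A_1A_4$ | $m\ge5$ |
| $E_7$ | $\alpha_2$ | $A_6$ | $m\ge7$ |
| $E_8$ | $\alpha_1$ | $D_7$ | $m\ge12$ |

Both assertions follow. ∎

The next proof adapts Panyushev's reduction to strongly orthogonal roots in abelian ideals [Pa].

**Lemma 4.** *Assume $(*_m)$. For each $f\in\mathfrak u^*$ there is $H\in\mathfrak b$ such that $f([H,Z])=f(Z)$ for all $Z\in\mathfrak u_m$.*

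*Proof.* We may replace $f$ by a $U$-conjugate. Put
$$\operatorname{supp}f=\{\beta:\deg\beta>0,\ f(e_\beta)\ne0\}.$$
We claim that, after conjugation, each root of degree 2 in $\operatorname{supp}f$ is orthogonal to all other roots in $\operatorname{supp}f$.

Call $\beta,\gamma$ strongly orthogonal if $\beta\pm\gamma\notin\Phi\cup\{0\}$. Such roots are orthogonal. Order the root lattice first by degree, and then lexicographically by the coefficients of the simple roots.

Suppose that $\Gamma$ is a set of pairwise strongly orthogonal roots of degree 2 with $\operatorname{supp}f\subseteq\Gamma\cup\Psi$, where $\Psi$ is the set of roots strongly orthogonal to all of $\Gamma$. Initially $\Gamma=\varnothing$. The set $\Psi$ is a closed subsystem, since it consists of the roots whose root vectors commute with all $e_{\pm\gamma}$, $\gamma\in\Gamma$, in the complex Lie algebra.

For positive $\delta\in\Psi$, the element $x_\delta(t)$ changes $f(e_\beta)$ by a linear combination of the $f(e_{\beta+i\delta})$ with $i\ge1$. It therefore preserves the condition $\operatorname{supp}f\subseteq\Gamma\cup\Psi$.

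If $\Psi\cap\operatorname{supp}f$ has no root of degree 2, the claim holds. Otherwise its largest element $\gamma$ has degree 2. Run in decreasing order through the $\beta\in\Psi$ of positive degree for which $\delta=\gamma-\beta$ is a positive root. Then $\delta\in\Psi$.

By maximality of $\gamma$, the element $x_\delta(t)$ does not change $f(e_{\beta'})$ for $\beta'\in\Psi$ with $\beta'>\beta$. It changes $f(e_\beta)$ by $\pm N_{\delta,\beta}\,t\,f(e_\gamma)$. The structure constant $N_{\delta,\beta}$ is nonzero in $k$ because $p$ is good. Choose $t$ so that $f(e_\beta)$ becomes $0$.

After these steps, let $\beta\ne\gamma$ lie in $\Psi\cap\operatorname{supp}f$. Then $\gamma-\beta$ is not a root. Neither is $\gamma+\beta$, which has degree at least 3. So we may add $\gamma$ to $\Gamma$ and repeat. This proves the claim.

The differentials of the simple roots are linearly independent on $\mathfrak t$. This is clear for $\mathrm{GL}_n$, and in the other cases $p$ does not divide the determinant of the Cartan matrix. Choose $H_0\in\mathfrak t$ with $\beta(H_0)=\deg\beta$ for all $\beta$. For the final set $\Gamma$, with coroots $H_\gamma$, put
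$$H=H_0-\tfrac12\sum_{\gamma\in\Gamma}H_\gamma .$$
Then $\beta(H)=1$ for all $\beta\in\operatorname{supp}f$. Hence $f([H,e_\beta])=f(e_\beta)$ for every root of positive degree, and these include all roots of $\mathfrak u_m$. ∎

**Lemma 5.** *Assume $(*_m)$. Let $c:\mathfrak g\times\mathfrak g\to\mathfrak g$ be a $G$-equivariant polynomial map, homogeneous of degree $d$. Let $X,Y\in\mathfrak u_j$ satisfy $B_f(X,\mathfrak u_i)=B_f(Y,\mathfrak u_i)=0$. If $(d-1)j\ge i$ and $dj\ge m$, then $Z=c(X,Y)$ satisfies*
$$f([Z,\mathfrak b])=0\qquad\text{and}\qquad f(Z)=0.$$

*Proof.* Write $f=\kappa(F,\cdot)$. The hypothesis says that $[F,X]$ and $[F,Y]$ lie in $\mathfrak g_{\ge1-i}$. Let $D_1,D_2\in\operatorname{End}\mathfrak g$ be the partial differentials of $c$ at $(X,Y)$. They are homogeneous of degree $d-1$ in $(X,Y)$. Equivariance and (W) give
$$[F,Z]=D_1[F,X]+D_2[F,Y]\in\mathfrak g_{\ge1-i+(d-1)j}\subseteq\mathfrak g_{\ge1}=\mathfrak b^\perp .$$
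This is the first assertion. Also $Z\in\mathfrak u_{dj}\subseteq\mathfrak u_m$. With $H$ as in Lemma 4, we get $f(Z)=f([H,Z])=0$. ∎

## 4. The group law on stabilizers

Fix $f\in\mathfrak u^*$ and write $B=B_f$. Put
$$\mathfrak r_j=\{X\in\mathfrak u_j:B(X,\mathfrak u_j)=0\},\qquad R_j=\ell^{-1}(\mathfrak r_j),\qquad S_j=\ell^{-1}(\mathfrak s_j).$$
By Lemma 2, $R_j$ and $S_j$ are the stabilizers in $U_j$ of $f|_{\mathfrak u_j}$ and $f|_{\mathfrak u_{j+1}}$, respectively. We have $R_j\subseteq S_j$ and $S_j\cap U_{j+1}=R_{j+1}$. By Lemma 1(c), $\ell$ induces a group isomorphism $S_j/R_{j+1}\cong V_j$.

**Proposition 6.** *Assume $(*_{2p})$, and let $x,y\in S_j$.*

(a) *If $j\ge2$, then $f(\ell(xy))=f(X)+f(Y)+\frac12B(X,Y)$.*

(b) *For every $j\ge1$, we have $f(\ell((x,y)))=B(X,Y)$.*

*Proof.* (a) We have $\mu_1=X+Y$ and $\mu_2=\frac12[X,Y]$. For $3\le d<p$, the Lie polynomial $\mu_d(X,Y)$ has the form $[X,Z]+[Y,Z']$ with $Z,Z'\in\mathfrak u_{j+1}$, so $f$ kills it. For $d\ge p$ we have $(d-1)j\ge j+1$ and $dj\ge2p$. So $f(\mu_d(X,Y))=0$ by Lemma 5 with $i=j+1$.

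(b) For $j\ge2$, apply (a) to $xy=(x,y)\,yx$. Since $(x,y)\in R_{j+1}$ and $B(\mathfrak r_{j+1},\mathfrak s_j)=0$, the assertion follows.

Let $j=1$. By (a), $f\circ\ell:R_2\to k$ is a homomorphism. It is $S_1$-invariant, and $S_1/R_2\cong\mathfrak s_1/\mathfrak r_2$ is abelian. Hence the polynomial function
$$C(X,Y)=f(\ell((x,y)))=\sum_d f(c_d(X,Y))$$
on $\mathfrak s_1\times\mathfrak s_1$ is antisymmetric and additive in each variable. In linear coordinates it is therefore a linear combination of monomials $X_a^{p^s}Y_b^{p^t}$.

By Lemma 5 with $j=1$ and $i=2$, its homogeneous components of degree at least $2p$ vanish. So each monomial that occurs has $s=0$ or $t=0$.

The monomials with $s=0$ form the part of $C$ that is linear in $X$. The differential of $x\mapsto(x,y)$ at $1$ is $1-\operatorname{Ad}(y)$. By Lemma 2, this linear part is
$$f(X-\operatorname{Ad}(y)X)=(f-y^{-1}f)(X)=B(\ell(y^{-1}),X)=B(X,Y).$$
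The last step uses $\ell(y^{-1})\equiv-Y\pmod{\mathfrak u_2}$ and $X\in\mathfrak s_1$.

Thus no monomial with $s=0<t$ occurs. By antisymmetry, none with $t=0<s$ occurs. Hence $C=B$. ∎

## 5. Proof of Theorem A

From now on all groups and spaces consist of $\mathbb F_q$-points. Condition $(*_{2p})$ holds by Lemma 3.

### The labels

Let $\mathfrak a_i=\langle e_1,\dots,e_i\rangle$. Since $[\mathfrak u,\mathfrak a_i]\subseteq\mathfrak a_{i-1}$, whether $i\in J(f)$ depends only on $f|_{\mathfrak a_{i-1}}$.

By Lemma 2, the stabilizer of $f|_{\mathfrak a_{i-1}}$ changes $f(e_i)$ by the amounts $-B_f(X,e_i)$, where $B_f(X,\mathfrak a_{i-1})=0$. These amounts fill $\mathbb F_q$ if $i\in J(f)$, and are all zero otherwise. By induction on $i$, the restrictions of the members of $\Lambda$ form a set of representatives for the $U$-orbits on $\mathfrak a_i^*$. In particular this holds for $\mathfrak u_2^*$ and for $\mathfrak u^*$.

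Lemma 2 also gives $|U\cdot f|=|\mathfrak u:\mathfrak r_1|=q^{|J(f)|}$.

### The inductive statement

The set $L_j$ is the preimage in $S_j$ of a maximal isotropic subspace of $V_j$. So it is a subgroup containing $R_{j+1}$ and $R_j$. Put $P_j(f)=L_j\cdots L_{h-1}$. For $j\ge2$ put
$$\theta_j(f)(x_j\cdots x_{h-1})=\psi\Big(\sum_{i\ge j}f(\ell(x_i))\Big)\qquad(x_i\in L_i).$$
Let $\theta_1(f)=\theta_f$. The pair $(P_j(f),\theta_j(f))$ depends only on $f|_{\mathfrak u_j}$.

The group $U$ acts trivially on $\mathfrak u_j/\mathfrak u_{j+1}$. So for $g\in U$, the functionals $f$ and $gf$ give the same space $V_j$ with the same form. Hence $L_j(gf)=gL_j(f)g^{-1}$. It follows that for $j\ge2$ the pair $(P_j(f),\theta_j(f))$ depends $U$-equivariantly on $f$.

We prove the following by descending induction, for $h\ge j\ge2$.

**$(I_j)$** $P_j(f)$ is a subgroup and $\theta_j(f)$ is a well-defined linear character of it. The map $f\mapsto\operatorname{Ind}_{P_j(f)}^{U_j}\theta_j(f)$ induces a bijection from the $U_j$-orbits on $\mathfrak u_j^*$ to $\operatorname{Irr}(U_j)$. The square of the degree is the size of the orbit.

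The case $j=h$ is trivial. Assume $(I_{j+1})$, where $j\ge1$. Fix $f_0\in\mathfrak u_{j+1}^*$ and write
$$N=U_{j+1},\quad Q=P_{j+1}(f_0),\quad \theta_0=\theta_{j+1}(f_0),\quad \chi_0=\operatorname{Ind}_Q^N\theta_0 .$$
Let $\mathcal E\subseteq\mathfrak u_j^*$ be the set of extensions of $f_0$. All $f\in\mathcal E$ give the same form $B$ on $\mathfrak u_j$, and the same $S_j$, $R_j$ and $L_j$.

### Step 1: orbits above $f_0$

In $\mathfrak u_j$, the $B$-orthogonal space of $\mathfrak u_{j+1}$ is $\mathfrak s_j$. So the $B$-orthogonal space of $\mathfrak s_j$ is $\mathfrak u_{j+1}+\mathfrak r_j$. In particular, $\operatorname{rad}V_j$ is the image of $\mathfrak r_j$.

By Lemma 2, the $S_j$-orbit of $f\in\mathcal E$ is
$$f+\{B(X,\cdot):X\in\mathfrak s_j\}=f+\operatorname{Ann}(\mathfrak u_{j+1}+\mathfrak r_j).\tag{3}$$
So two members of $\mathcal E$ are $U_j$-conjugate exactly when they agree on $\mathfrak r_j$.

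### Step 2: Clifford theory

By $(I_{j+1})$ and equivariance, the inertia group of $\chi_0$ in $U_j$ is $I=S_jN$. Moreover, $S_j$ normalizes $Q$ and fixes $\theta_0$. Put $K=S_jQ$. Since $S_j\cap N=R_{j+1}\subseteq Q$, we have
$$K\cap N=Q,\qquad KN=I,\qquad K/Q\cong V_j.$$

We claim that induction is a bijection $\operatorname{Irr}(K\mid\theta_0)\to\operatorname{Irr}(I\mid\chi_0)$. Note that $\theta_0$ occurs exactly once in $\chi_0|_Q$, and that $|I:K|=\chi_0(1)$.

Let $W$ be an $I$-module whose restriction to $N$ is a multiple of $\chi_0$. Its $\theta_0$-eigenspace $W_0$ is a $K$-module of dimension $\dim W/\chi_0(1)$ that generates $W$. So $W\cong\operatorname{Ind}_K^IW_0$. Conversely, let $Q$ act by $\theta_0$ on a $K$-module $W_0$. Then $\operatorname{Ind}_K^IW_0$ restricts to $(\dim W_0)\chi_0$ on $N$, so its $\theta_0$-eigenspace is $W_0$. These inverse constructions preserve direct sums, which proves the claim.

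By the Clifford correspondence, induction is therefore a bijection
$$\operatorname{Irr}(K\mid\theta_0)\to\operatorname{Irr}(U_j\mid\chi_0).\tag{4}$$

### Step 3: the characters of $K$

On $R_{j+1}$ we have $\theta_0=\psi\circ f_0\circ\ell$. By Proposition 6(b), the commutator pairing $\theta_0((x,y))$ on $K/Q\cong V_j$ is $\psi\circ B$. Since $B$ is $\mathbb F_q$-bilinear, this pairing has radical $Z/Q$, where $Z=R_jQ$. For the same reason $P/Q$ is maximal isotropic, where $P=L_jQ=P_j(f)$.

Thus $P/\ker\theta_0$ is abelian, and $\theta_0$ extends to $P$. The pairing identifies $K/P$ with $\operatorname{Irr}(P/Z)$. So $K/P$ permutes simply transitively the extensions with a given restriction to $Z$. By Clifford theory:

* every extension of $\theta_0$ to $P$ induces irreducibly to $K$;
* every member of $\operatorname{Irr}(K\mid\theta_0)$ arises in this way;
* two extensions induce the same character exactly when they agree on $Z$.

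### Step 4: matching orbits and characters

Let $f\in\mathcal E$. If $j\ge2$, then $\psi\circ f\circ\ell$ is a linear character of $L_j$ by Proposition 6(a). It agrees with $\theta_0$ on $L_j\cap Q=R_{j+1}$, and $L_j$ fixes $\theta_0$. So $\theta_j(f)$ is a well-defined linear character of $P$ extending $\theta_0$. If $j=1$, Step 3 provides the extension used to define $\theta_f$.

Let $\lambda\in(\mathfrak u_j/\mathfrak u_{j+1})^*$. The functions $\hat\lambda=\psi\circ\lambda\circ\ell$ are all the linear characters of $U_j/N$. For every $j\ge1$ the definitions give
$$\theta_j(f+\lambda)=\theta_j(f)\,\hat\lambda|_P .$$
Hence the $\theta_j(f)$ with $f\in\mathcal E$ exhaust the extensions of $\theta_0$ to $P$. Two of them agree on $Z$ exactly when the functionals agree on $\mathfrak r_j$. By (3), (4) and Step 3, the map $f\mapsto\operatorname{Ind}_P^{U_j}\theta_j(f)$ induces a bijection
$$\mathcal E/S_j\to\operatorname{Irr}(U_j\mid\chi_0).\tag{5}$$

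The square of the degree is $|U_j:I|^2\chi_0(1)^2\,|V_j:\operatorname{rad}V_j|$. On the other hand,
$$|U_j\cdot f_0|=|U_j:I|\,\chi_0(1)^2,\qquad |S_j\cdot f|=|U_j:I|\,|V_j:\operatorname{rad}V_j|,$$
by $(I_{j+1})$ and (3). So the square of the degree is $|U_j\cdot f|$.

Now let $f_0$ run over representatives of the $U_j$-orbits on $\mathfrak u_{j+1}^*$. Then $\chi_0$ runs over representatives of the $U_j$-orbits on $\operatorname{Irr}(N)$. So the targets in (5) partition $\operatorname{Irr}(U_j)$.

For $j\ge2$, equivariance shows that the induced character is constant on $U_j$-orbits. This proves $(I_j)$. For $j=1$, take as representatives $f_0$ the restrictions to $\mathfrak u_2$ of the members of $\Lambda$. Then $\Lambda\cap\mathcal E$ is a set of representatives for $\mathcal E/S_1$, and (5) proves Theorem A. ∎

## 6. Proof of Theorem B

We use the classical orbit method in the following form [Ka, BS]. Let $\mathfrak h$ be a finite nilpotent Lie algebra over $\mathbb F_q$ of class less than $p$, and let $\exp\mathfrak h$ be $\mathfrak h$ with the Campbell–Hausdorff product. Then for each coadjoint orbit $\Omega$, the function $|\Omega|^{-1/2}\sum_{g\in\Omega}\psi\circ g$ is an irreducible character of $\exp\mathfrak h$.

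By Fourier analysis on $\mathfrak u$, the $K_{\mathcal O}$ are orthonormal class functions, and $\sum K_{\mathcal O}(1)^2=|U|$. So it suffices to show that each $K_{\mathcal O}$ is a character.

Fix $f\in\mathcal O$. Put $B=B_f$, $\mathfrak n=\mathfrak u_{p-1}$ and $N=U_{p-1}$. Write $e(v)=\ell^{-1}(v)$ for $v\in\mathfrak n$. Since $\mathfrak u_{3(p-1)}=0$, terms of degree at least 3 in $\mathfrak n$ vanish by (W). Since $\ell$ agrees with $\log$ in degrees at most 2, we get
$$e(v)e(w)=e\big(v+w+\tfrac12[v,w]\big),\qquad
\operatorname{Ad}(e(v))X=X+[v,X]+\tfrac12[v,[v,X]]\tag{6}$$
for $v,w\in\mathfrak n$ and $X\in\mathfrak u$.

Let $\mathfrak m$ be the subalgebra $\{X\in\mathfrak u:B(X,\mathfrak n)=0\}$. By Lemma 2, $M=\ell^{-1}(\mathfrak m)$ is the stabilizer of $f|_{\mathfrak n}$. Put
$$\mathfrak r=\mathfrak m\cap\mathfrak n,\qquad R=M\cap N,\qquad I=MN,\qquad \mathfrak i=\mathfrak m+\mathfrak n.$$
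Lemma 1(c) gives $\ell(I)=\mathfrak i$. We have $[\mathfrak n,\mathfrak n]\subseteq\mathfrak r$. The space $V=\mathfrak n/\mathfrak r$ is symplectic under $B$, and $M$ acts on it by isometries.

### Step 1: a character of $M$

Put $\mathfrak n_0=\mathfrak r\cap\ker f$. Then $[\mathfrak m,\mathfrak r]\subseteq\mathfrak n_0$. So $\mathfrak n_0$ is an ideal of $\mathfrak m$, and $\mathfrak m/\mathfrak n_0$ has class less than $p$.

Condition $(*_p)$ holds by Lemma 3. Lemma 5 with $j=1$ and $i=p-1$ shows that $\mu_d(X,Y)\in\mathfrak n_0$ for $X,Y\in\mathfrak m$ and $d\ge p$. Hence $\ell$ induces a surjective homomorphism $M\to\exp(\mathfrak m/\mathfrak n_0)$. It respects the adjoint actions because $\ell$ is equivariant. With $\Omega=M\cdot f|_{\mathfrak m}$, the function
$$\tau(x)=|\Omega|^{-1/2}\sum_{g\in\Omega}\psi(g(\ell(x)))$$
is therefore a character of $M$. In the corresponding representation, $R$ acts by the scalars $\psi\circ f\circ\ell$.

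### Step 2: a character of $I$

This step follows the usual calculation of the character of the Weil representation (compare [Ho]).

The $p$-group $M$ stabilizes some Lagrangian subspace $L$ of $V$. Let $Q$ be its preimage in $N$. By (6), $\theta=\psi\circ f\circ\ell$ is an $M$-invariant linear character of $Q$. So $xy\mapsto\tau(x)\theta(y)$, for $x\in M$ and $y\in Q$, is a character of $MQ$. Let $\chi$ be the character of $I$ induced from it. As $\theta|_R$ is $I$-invariant, $R$ acts by the scalars $\theta$ in this representation too.

Let $x\in M$. By (6),
$$e(v)^{-1}x\,e(v)=x\,e\big(v-x^{-1}v-\tfrac12[x^{-1}v,v]\big).$$
Hence $\chi(x)$ is $\tau(x)$ times the sum of $\psi(-\frac12B(v,xv))$ over the $x$-fixed points $v$ of $V/L$.

Put $A=\frac12(x-x^{-1})\in\mathfrak{sp}(V)$. Then $B(v,xv)=B(v,Av)$. Also $Av\in L$ if and only if $(x-1)v\in L$, since $1+x^{-1}$ is invertible and preserves $L$. On a coset $v+L$, the function $\psi(-\frac12B(v,Av))$ is constant if $Av\in L$ and sums to zero otherwise. Therefore
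$$\chi(x)=\tau(x)\,|V|^{-1/2}\sum_{v\in V}\psi\big(-\tfrac12B(v,Av)\big).\tag{7}$$

Next we show that $\chi$ vanishes outside the conjugates of $M$. Consider $x\,e(w)$ with $x\in M$. Conjugation by $e(v)$ changes the image of $w$ in $V$ by $(x^{-1}-1)v$. If this image lies in $(x^{-1}-1)V$, then $x\,e(w)$ is conjugate into $xR\subseteq M$.

Otherwise there is $v$, fixed by $x$ modulo $\mathfrak r$, with $\psi(B(v,w))\ne1$. Note that $f(x^{-1}v)=f(v)$. By (6), conjugation by $e(v)$ multiplies $x\,e(w)$ by an element of $R$ acting as the scalar $\psi(B(v,w))$. So $\chi(x\,e(w))=0$.

### Step 3: comparison with the orbit sum

Let $\mathcal O_I=I\cdot f|_{\mathfrak i}$, and define the class function
$$K_I=|\mathcal O_I|^{-1/2}\sum_{g\in\mathcal O_I}\psi\circ g\circ\ell$$
on $I$. It has norm 1.

The members of $\mathcal O_I$ that agree with $f$ on $\mathfrak n$ correspond bijectively to $\Omega$. The orbit $\mathcal O_I$ is the disjoint union of the translates of this set by $e(v)^{-1}$, where $v$ runs over representatives of $V$. Let $x\in M$, and let $D\in\mathfrak{sp}(V)$ be induced by $\operatorname{ad}\ell(x)$. Then (6) gives
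$$K_I(x)=\tau(x)\,|V|^{-1/2}\sum_{v\in V}\psi\big(-\tfrac12B(v,Dv)\big).\tag{8}$$

Over $k$, Lemma 2 shows that $\ell$ maps the algebraic group $M$ isomorphically onto the linear space $\mathfrak m$. So $E_x$ preserves $\mathfrak m$. It also preserves $\mathfrak n$, and hence acts on $V$. By (2),
$$D=E_x(x-1)=CA,\qquad\text{where } C=E_x\cdot2(1+x^{-1})^{-1}.$$
Both factors of $C$ act trivially on the graded pieces of the height filtration, so $C$ is unipotent.

Thus $\ker D=\ker A$. As $A,D\in\mathfrak{sp}(V)$, both have image $(\ker A)^\perp$. So $C$ preserves this space and has determinant 1 on it. The nondegenerate symmetric forms $B(v,Aw)$ and $B(v,Dw)$ on $V/\ker A$ therefore have the same discriminant. They are isometric over $\mathbb F_q$, and so (7) and (8) agree.

Hence $K_I=\chi$ on the support of $\chi$. Since $\langle\chi,\chi\rangle\ge1=\langle K_I,K_I\rangle$, it follows that $K_I=\chi$.

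### Step 4: induction to $U$

By (6), $R$ fixes $f|_{\mathfrak i}$, so $R\cdot f\subseteq f+\operatorname{Ann}(\mathfrak i)$. By Lemma 2, $|R\cdot f|=|\mathfrak r:\mathfrak n\cap\mathfrak r_1|$.

The definition of $\mathfrak m$ gives $|\mathfrak u:\mathfrak m|=|\mathfrak n:\mathfrak n\cap\mathfrak r_1|$. Dividing by $|\mathfrak i:\mathfrak m|=|\mathfrak n:\mathfrak r|$ gives $|\mathfrak u:\mathfrak i|=|R\cdot f|$. Thus $R\cdot f=f+\operatorname{Ann}(\mathfrak i)$, and $I\cdot f$ is the full preimage of $\mathcal O_I$ in $\mathfrak u^*$. Consequently
$$\sum_{g\in I\cdot f}\psi(g(\ell(y)))=
\begin{cases}|U:I|\,|\mathcal O_I|^{1/2}K_I(y)&\text{if } y\in I,\\ 0&\text{if } y\notin I.\end{cases}$$

The stabilizer of $f$ lies in $I$. So $\mathcal O$ is the disjoint union of $|U:I|$ translates of $I\cdot f$, and $|\mathcal O|=|U:I|^2|\mathcal O_I|$. Summing over these translates gives
$$K_{\mathcal O}=\operatorname{Ind}_I^UK_I=\operatorname{Ind}_I^U\chi .$$
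This is a character, which proves Theorem B. ∎
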